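\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\x{\times}
\def\eps{\varepsilon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of the Whitehead theorem in fine shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melikhov's Whitehead-type theorem in fine shape. It makes no use of
simple connectivity, and so yields more: between connected, locally connected, finite-dimensional
local compacta, the fine shape equivalences are precisely the morphisms that induce isomorphisms
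of the Steenrod--Sitnikov homotopy groups.

The algebra behind the proof consists of two Baire category arguments. They also give
Melikhov's theorem on ind-groups with trivial colimit, with no commutativity assumption
in the case of $\lim^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebra}

It is well known that a tower of countable groups with trivial $\lim$ and $\lim^1$ is trivial as
a pro-group. We need a version of this fact with one more parameter.

By a \emph{double sequence} we mean a commutative diagram of groups $G_{ij}$, $i,j\ge0$, and
homomorphisms $G_{i+1,j}\to G_{ij}\to G_{i,j+1}$. Its $j$th \emph{column} is the tower
$\dots\to G_{1j}\to G_{0j}$.

\begin{maintheorem}\label{algebra}
Let $G_{ij}$ be a double sequence of countable groups, and let $N_{ij}\subset G_{ij}$ be subgroups
respected by all its maps. Assume that
\begin{enumerate}
\item[(i)] $\colim_j\lim^1_i G_{ij}$ is trivial;
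\item[(ii)] every element of $\lim_i G_{ij}$ maps into $\lim_i N_{ik}$ for some $k\ge j$;
\item[(iii)] for each $j$ there is a $j'\ge j$ such that for each $i$ the image of some $G_{lj}$,
$l\ge i$, in $G_{ij'}$ lies in a finitely generated subgroup.
\end{enumerate}
Then for each $j$ there is a $k\ge j$ such that for each $i$ some $G_{lj}$, $l\ge i$, maps
into $N_{ik}$.
\end{maintheorem}

This is all the algebra that the Whitehead theorem requires. The two lemmas used to prove it
also give the principal algebraic result of \cite{M2}.

\begin{maintheorem}\label{ind}
Given a double sequence of countable groups, let $\Gamma_j$ be one of the following:
\begin{enumerate}
\item[(a)] $\lim_i G_{ij}$, provided that all $G_{ij}$ are finitely generated and abelian;
\item[(b)] $\lim_i G_{ij}$, provided that all $G_{ij}$ are finitely generated and all columns have
trivial $\lim^1$;
\item[(c)] $\lim^1_i G_{ij}$;
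\item[(d)] $\lim_i\lim^1_s\im(G_{sj}\to G_{ij})$.
\end{enumerate}
If $\colim\Gamma_j$ is trivial, then every $\Gamma_j$ has trivial image in some $\Gamma_k$.
\end{maintheorem}

In \cite{M2} part (c) is proved for abelian groups, and the general case is posed as Problem 1.3.
Theorem \ref{algebra} with $N_{ij}=1$, together with (c), also answers Problem 1.4 of that paper
in the affirmative.

The use of Baire category for $\lim^1$ goes back to Geoghegan's proof \cite{Ge} of Gray's theorem
\cite{Gr} on the Mittag-Leffler condition. More recent work in this vein includes \cite{BLP} and
\cite{DS}. Our Lemma \ref{lim1} is a version of the Gray--Geoghegan theorem for a map of towers.
Its proof adapts Pettis' argument for the open mapping theorem \cite{Pe}, and the proof of
Theorem \ref{algebra} as a whole is modeled on Grothendieck's factorization theorem for LF-spaces.

\subsection{Fine shape}

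Locally compact separable metrizable spaces will be called \emph{local compacta}.
We write $\pi_n(X,x)$ for the Steenrod--Sitnikov homotopy groups (pointed sets if $n=0$), that is,
for the colimits of the Steenrod homotopy groups of the compact subsets of $X$ containing $x$.

The Whitehead theorem in terms of these groups was proved for connected finite-dimensional compacta
in \cite{M0}. In \cite{M2} Melikhov proved it for locally connected finite-dimensional local compacta
with trivial $\pi_0$ and $\pi_1$, and asked whether it would suffice to assume connectedness instead
of the last two conditions (Problem 1.8). We know of no other proof of his theorem.
We prove it in the following form.

\begin{maintheorem}\label{main}
Let $X$ and $Y$ be connected, locally connected, finite-dimensional local compacta, and put
$d=\max(\dim X+2,\,\dim Y+1)$. Suppose that a fine shape morphism $f\colon(X,x)\to(Y,y)$ is bijective
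on $\pi_n$ for $n<d$ and surjective on $\pi_d$. Then $f$ is a pointed fine shape equivalence.
\end{maintheorem}

Conversely, an equivalence is bijective on all $\pi_n$ by functoriality.
A point outside a clopen neighborhood of $x$ gives a nontrivial element of the Steenrod $\pi_0$,
and of the \v Cech $\pi_0$, of every compact subset containing both points. So a space is connected
if the colimit of either of these is trivial. Thus Theorem \ref{main} contains both the theorem of
\cite[\S1.3]{M2} and its refinement \cite[Theorem 8.1]{M2}, with the same $d$.

The general plan is Melikhov's: pass to a mapping cylinder, study a double sequence of its relative
homotopy groups, and compress it cell by cell as in proper homotopy and pro-homotopy theory
\cite{Br}, \cite{EG}. The proof becomes shorter for three reasons.

First, Lemmas \ref{lim1} and \ref{lim} replace the summation arguments and the factorization lemmas
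of \cite[\S\S5--6]{M2}. The price is one classical fact, the Baire property of analytic sets.

Second, the double sequence comes from subsets of a single space, with inclusions as the bonding
maps. There are no two-parameter telescopes, nothing has to be straightened, and the top dimension
needs no separate argument.

Third, as in Wall's finiteness theory \cite{Wa}, only the first nonvanishing relative homotopy group
has to be finitely generated, and only over $\pi_1$. This is seen by counting cells. So we neither
kill $\pi_1$ nor use Serre's theorem.

From \cite{M2} we use only the definitions.

\section{Preliminaries}

Throughout, $I=[0,1]$, and ``almost all'' means ``all but finitely many''.

\subsection{Approaching maps}

Let $(X,x)$ be a pointed finite-dimensional local compactum. Embed $X$ as a closed subset of some
$\R^m=\R^m\x\{0\}\subset\R^{m+1}$ so that $x=0$, and put
\[P=\R^m\x(0,1],\qquad R=\{0\}\x(0,1].\]
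The last coordinate is called the \emph{height}. The space $P\cup X$ is an absolute retract: extend
a map into it coordinatewise by Tietze's theorem, and then add to the height the distance from the
original domain, truncating at $1$. Also $X$ is closed and homotopy negligible in it.
Let $(Q,R')$ be the similar pair for $(Y,y)$, with the same $m$.

A map $P\to Q$ is \emph{approaching} if the image of any sequence that converges to a point of $X$ has
a cluster point in $Y$. Homotopies are treated in the same way, with $X\x I$ in place of $X$.
Pointed fine shape morphisms $(X,x)\to(Y,y)$ are the approaching homotopy classes of approaching maps
$(P,R)\to(Q,R')$. The choice of absolute retracts is immaterial; see \cite{M1} and \cite[\S3.1]{M2}.

Say that a countable family of subsets of $P$ \emph{tends to} a compactum $K\subset X$ if every
neighborhood of $K$ in $\R^{m+1}$ contains almost all of its members, and that it \emph{escapes} if it
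tends to some such $K$. This defines escaping families in subspaces of $P$, and likewise for $Q$.
A family of subsets of a product $W\x I$ escapes if their projections to $W$ do.

\begin{lemma}\label{escape}
A map $F\colon P\to Q$ or $F\colon P\x I\to Q$ is approaching if and only if it takes escaping families
to escaping families.
\end{lemma}

\begin{proof}
For sufficiency consider families of points. Conversely, let $F$ be approaching and let $\{A_s\}$
escape. Any sequence of points taken from the $F(A_s)$ with $s\to\infty$ has a cluster point in $Y$.
Therefore the closures of the sets $\bigcup_{s\ge s_0}F(A_s)$ in $\R^{m+1}$ are compact for large $s_0$,
and their intersection lies in $Y$. The family $\{F(A_s)\}$ tends to this intersection.
\end{proof}

For maps between other spaces with escaping families, we take this property as the definition of
``approaching''.

\subsection{Steenrod--Sitnikov homotopy groups}\label{groups}

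A map $S^n\x[0,\infty)\to P$ is approaching if the images of the sets $S^n\x[s,\infty)$, $s=0,1,\dots$,
form an escaping family. The elements of $\pi_n(X,x)$ are the approaching homotopy classes of such maps,
with $R$ as the base ray, and a fine shape morphism acts on them by composition.
It is convenient to rephrase this in terms of homotopy limits.

Let $W_0\supset W_1\supset\dots$ be spaces with a ray $r\colon[0,\infty)\to W_0$ such that
$r([i,\infty))\subset W_i$. We base $W_i$ at $r(i)$ and identify base points along $r$.
The \emph{homotopy limit} $W_\infty$ is the space of all rays $\gamma$ with
$\gamma([i,\infty))\subset W_i$ for all $i$, based at $r$.
Suppose that $x\in K\subset X$ with $K$ compact, that the sets $W_i\subset P$ tend to $K$, that each
$W_i$ contains the intersection of $P$ with a neighborhood of $K$, and that $r$ runs down $R$.
Then $\pi_n(W_\infty)$ is the Steenrod group $\pi_n(K,x)$; this is the standard description of it,
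cf.\ \cite[\S\S1--3]{M0}.

For $n\ge0$ there is a natural short exact sequence of pointed sets \cite[IX.3.1]{BK}
\begin{equation}\label{milnor}
*\to\lim\nolimits^1\pi_{n+1}(W_i)\to\pi_n(W_\infty)\to\lim\pi_n(W_i)\to*.
\end{equation}
Applied to homotopy fibers, it gives the same sequence for pairs when $n\ge1$.

\section{Auxiliary constructions}

\subsection{Continua and rays}

Local connectedness enters only through the next lemma, which is well known for compacta
(cf.\ \cite[Theorem 6.1]{M0}).

\begin{lemma}\label{peano}
If $X$ is connected and locally connected, then each compact subset of $X$ lies in a continuum,
and $\pi_0(X,x)$ is trivial.
\end{lemma}

\begin{proof}
Being completely metrizable, $X$ is locally path connected \cite[\S50]{Ku}, hence path connected.
Cover a given compact set by finitely many connected open sets with compact closures, and join these
closures to $x$ by paths. This gives the required continuum.

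Now let $\gamma\colon[0,\infty)\to P$ be an approaching ray, whose tails tend to a compactum $K$.
Choose $0=t_0<t_1<\dots$, tending to $\infty$, so that the diameters of the $\gamma([t_s,t_{s+1}])$ tend
to $0$. Let $x_0=x$, and for $s>0$ let $x_s$ be a point of $K$ nearest to $\gamma(t_s)$.
Then $|x_s-x_{s+1}|\to0$. Since $K$ is compact, consecutive points $x_s$ can be joined by paths in $X$
with diameters tending to $0$. These paths form a bounded ray $\omega$ in $X$ with $\omega(0)=x$ and
$|\omega(t)-\gamma(t)|\to0$. Deform $\gamma$ linearly to $t\mapsto(\omega(t),e^{-t})$, and then to the base
ray through the rays $t\mapsto(\omega(\theta t),e^{-t})$, $\theta\in I$. Both homotopies are approaching.
\end{proof}

\subsection{A polyhedral model}

Let $T=\R^m\x\{1\}$. Fix a locally finite rectilinear triangulation of $P$ in which $R$ and $T$ are
subcomplexes, so fine that the diameter of each simplex is at most the height of each of its points.
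For a subcomplex $Z$, let $Z_j$ consist of its simplices that lie in $\{(z,t)\mid |z|\le j\}$.

\begin{lemma}\label{model}
There are a subcomplex $Z\supset R$ and a map $\rho\colon P\to Z$ such that
\begin{enumerate}
\item[(a)] the linear homotopy from $\id_P$ to $\rho$ is approaching and fixes $R$;
\item[(b)] the simplices of each $Z_j$ form an escaping family, and almost all of them have dimension
at most $\dim X+1$;
\item[(c)] almost all members of an escaping family in $Z$ lie in a single $Z_j$, and each simplex meets
only finitely many members.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=X\x(0,1]$ and $q=\dim X+1$, so that $\dim E\le q$. Let $N$ be the subcomplex generated by the
simplices that meet $E$, and let $Z=N^{(q)}\cup T$. Only finitely many simplices of $Z_j$ reach any given
positive height, and a point $(z,t)\in N$ has $z$ within distance $t$ of $X$. This gives (b).
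An escaping family is eventually bounded and its heights tend to $0$, which gives (c).

To construct $\rho$, we first push $E$ into $Z$ by Alexandroff's sweeping. Start with the inclusion
$g\colon E\to N$. Suppose that $g(E)\subset N^{(n)}\cup T$ with $n>q$, and let $\sigma\not\subset T$ be an
$n$-simplex of $N$. A map into $S^{n-1}$ from a closed subset of a separable metrizable space of dimension
at most $n-1$ extends over that space \cite[Theorem VI.4]{HW}. So we can redefine $g$ on $g^{-1}(\sigma)$,
keeping it on $g^{-1}(\partial\sigma)$, so that it takes values in $\partial\sigma$.
Doing this for all $\sigma$ and for $n=m+1,\dots,q+1$, we get a map $g\colon E\to Z$ that fixes $E\cap Z$
and keeps each point in its carrier simplex.

Extend $g$ over $T$ by the identity. Since $Z$ is an ANR, $g$ extends further to an open neighborhood $O$
of $E\cup T$ in $P$. After shrinking $O$, it moves each point by less than twice its height.

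For $s\ge1$ the set $O_s=\{z\mid\{z\}\x[2^{-s},1]\subset O\}$ is an open neighborhood of $X$ in $\R^m$.
Take a continuous $\lambda_s\colon\R^m\to I$ equal to $0$ on $X$ and to $1$ outside $O_s$.
Then $\tau=\sup_s2^{1-s}\lambda_s$ is continuous, vanishes on $X$, and $(z,t)\in O$ whenever $(z,t)\in P$ and
$t\ge\tau(z)$. Put $\rho(z,t)=g\big(z,\max(t,\tau(z))\big)$. This map fixes $R$ and extends continuously
by the identity on $X$, which gives (a).
\end{proof}

\section{Ind-groups and Baire category}

In this section we prove Theorems \ref{algebra} and \ref{ind}. An element and its images under the maps of
a diagram are denoted by the same letter. Countable groups are discrete, so that their countable products
are Polish spaces. Elements of an inverse limit are called \emph{threads}.
For a tower $B=(B_i)$ let $B_i^\infty$ be the image of $\lim B$ in $B_i$.
The maps $B_{i+1}^\infty\to B_i^\infty$ are onto.

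\subsection{The lemma on lim$^1$}

Let $A\to B$ be a level map of towers. We call it \emph{Mittag-Leffler} if for each $i$ some $A_l$ maps
into $B_i^\infty$. A \emph{solution} for a sequence $a\in\prod A_s$ is a sequence $b\in\prod B_s$ such that
\[b_s=a_sb_{s+1}\quad\text{in $B_s$, for all $s$.}\]
By the definition of $\lim^1$, the class of $a$ has trivial image in $\lim^1B$ exactly when $a$ is solvable.

\begin{lemma}\label{lim1}
Let $A\to B$ be a level map of towers of countable groups. If the solvable sequences form a nonmeager
subset of $\prod A_s$, then the map is Mittag-Leffler.
\end{lemma}

\begin{proof}
For $c\in B_i$ let $S_{ic}$ be the set of sequences that have a solution $b$ with $b_i=c$.
It is the projection of a closed subset of $\prod A_s\x\prod B_s$, hence analytic. Therefore it differs from
an open set $O_{ic}$ by a meager set \cite[Theorem 21.6]{Ke}. Let $M$ be the union of all these meager
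sets and of their translates under the countable group $\bigoplus A_s$. Then $M$ is meager and is invariant
under changing finitely many coordinates. Choose a solvable $a\notin M$ and a solution $b$ for it.

Fix $i$, and let $c=b_i$. Then $a\in O_{ic}$, so there is an $l\ge i$ such that $O_{ic}$ contains all sequences
that agree with $a$ in the coordinates below $l$. Given $s\ge l$ and $g\in A_s$, replace $a_s$ by $ga_s$.
The new sequence lies in $O_{ic}\setminus M$, so it has a solution $b'$ with $b'_i=b_i$.
The equations with indices $i,\dots,s-1$ are unchanged, so $b'_s=b_s$ in $B_i$.
The equations with indices $t>s$ are unchanged too, so the elements $b_t^{-1}b'_t$, $t>s$, belong to
a thread $\gamma$. Hence $b'_s=ga_sb_{s+1}\gamma_s=gb_s\gamma_s$. Comparing the two expressions for $b'_s$,
we get in $B_i$
\begin{equation}\label{coset}
gb_sB_i^\infty=b_sB_i^\infty\qquad\text{for all $s\ge l$ and $g\in A_s$.}
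\end{equation}
With $g=a_s^{-1}$ this shows that the coset $T_i=b_sB_i^\infty$ does not depend on $s\ge l$.

Now let $i$ vary. Each $T_{i+1}$ maps onto $T_i$, so every element of $T_i$ belongs to a thread.
Thus $T_i=B_i^\infty$, and \eqref{coset} says that $A_l$ maps into $B_i^\infty$.
\end{proof}

\subsection{The lemma on lim}

\begin{lemma}\label{lim}
Let $B$ be a tower of groups, and let $\lim B$ be the union of an increasing sequence of closed subgroups
$H_k$. Then there is an $e$ such that the preimage in $\lim B$ of any finitely generated subgroup
of $B_e^\infty$ lies in some $H_k$.
\end{lemma}

\begin{proof}
The group $\lim B$ is completely metrizable, so by Baire's theorem some $H_k$ has an interior point.
Then it contains the kernel of $\lim B\to B_e$ for some $e$. The preimage in question is generated by this
kernel and finitely many other elements.
\end{proof}

\subsection{Double sequences}

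\begin{proof}[Proof of Theorem \ref{algebra}]
Given $j$, take $j'$ as in (iii), and let $A$ be column $j'$. By (i), each sequence in $\prod A_s$ is solvable
in some later column. By Baire's theorem a single later column $B$ serves for a nonmeager set of sequences.
So $A\to B$ is Mittag-Leffler by Lemma \ref{lim1}.

For large $k$, the threads of $B$ that map into $\lim_iN_{ik}$ form a closed subgroup $H_k$.
These subgroups increase, and by (ii) they exhaust $\lim B$. Take $e$ as in Lemma \ref{lim}.
Some term of $A$ maps into $B_e^\infty$. So by (iii) some $G_{l_0j}$ maps into a finitely generated subgroup
$D\subset B_e^\infty$. Choose $k$ so that $H_k$ contains the preimage of $D$.

It suffices to consider $i\ge e$. Choose $l\ge\max(i,l_0)$ so that $A_l$ maps into $B_i^\infty$, and let
$g\in G_{lj}$. Then $g=\gamma_i$ in $B_i$ for some thread $\gamma$. Since $\gamma_e=g\in D$, we have
$\gamma\in H_k$. Therefore the image of $g$ in $G_{ik}$ lies in $N_{ik}$.
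\end{proof}

The next proof is not needed for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{ind}]
(a), (b). The image of $\Gamma_j$ in each $G_{ij}$ is finitely generated. This is clear in (a).
In (b) it is the image of some $G_{lj}$, by Lemma \ref{lim1} for the identity map.
Now apply Lemma \ref{lim} to the kernels of the maps $\Gamma_j\to\Gamma_k$.

(c). By Baire's theorem and Lemma \ref{lim1}, the map from column $j$ to some column $k$ is Mittag-Leffler.
It remains to check that a Mittag-Leffler map $A\to B$ is trivial on $\lim^1$.
Choose $l_0<l_1<\dots$ so that $A_{l_i}$ maps into $B_i^\infty$. Given $a\in\prod A_s$, put
$w_i=a_i\cdots a_{l_i-1}\in B_i$. Then
\[c_i=w_i^{-1}a_iw_{i+1}=a_{l_i}\cdots a_{l_{i+1}-1}\in B_i^\infty.\]
As the maps $B_{i+1}^\infty\to B_i^\infty$ are onto, we can solve $v_i=c_iv_{i+1}$ recursively with
$v_i\in B_i^\infty$. Then $b_i=w_iv_i$ is a solution for $a$.

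(d). Let $A$ be column $j$, and let $B^{ik}$ be the tower of the groups $\im(G_{sk}\to G_{ik})$, $s\ge i$.
Once its first $i$ terms are omitted, $A$ maps to $B^{ik}$ for $k\ge j$.
By Lemma \ref{lim1} and Baire's theorem, there is an $a\in\prod A_s$ that is solvable in $B^{ik}$ only for those
$i,k$ for which this map is Mittag-Leffler. The element of $\Gamma_j$ determined by $a$ dies in some $\Gamma_k$.
For this $k$, all the maps $A\to B^{ik}$ are Mittag-Leffler. Since $A\to B^{ij}$ is termwise onto, so are the maps
$B^{ij}\to B^{ik}$ Mittag-Leffler. By the proof of (c) they are trivial on $\lim^1$, and hence
$\Gamma_j\to\Gamma_k$ is trivial.
\end{proof}

\section{The Whitehead theorem}

In view of Lemma \ref{peano}, the following implies Theorem \ref{main}.

\begin{theorem}\label{general}
Let $(X,x)$ and $(Y,y)$ be finite-dimensional local compacta with trivial $\pi_0$, in each of which every
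compact subset lies in a continuum. Put $d=\max(\dim X+2,\,\dim Y+1)$. If a fine shape morphism
$f\colon(X,x)\to(Y,y)$ is bijective on $\pi_n$ for $n<d$ and surjective on $\pi_d$, then it is a pointed
fine shape equivalence.
\end{theorem}

The proof occupies the rest of the paper.

\subsection{Step 1: A double sequence of pairs}

Represent $f$ by an approaching map $F\colon(P,R)\to(Q,R')$. We may assume that $F(0,t)=(0,t)$.
Indeed, take a continuous $\lambda\colon P\to I$ equal to $1$ on $R$ and to $0$ outside the open set where
$|F(z,t)-F(0,t)|<t$, and replace $F(z,t)$ by $(1-\lambda)F(z,t)+\lambda\cdot(0,t)$.
On this open set $F(z,t)\to y$ as $t\to0$, so the linear homotopy to the new map is approaching.

Choose continua $x\in K_0\subset K_1\subset\dots$ that are cofinal among the compact subsets of $X$.
By a \emph{box} around a continuum $K$ we mean a set $U\x(0,\eps]$, where $U$ is a compact connected polyhedral
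neighborhood of $K$ in $\R^m$. For each $j$ choose boxes $U_{0j}\supset U_{1j}\supset\dots$ around $K_j$ that tend
to $K_j$. By Lemma \ref{escape} their images under $F$ tend to a compact subset of $Y$, and hence to a continuum $L_j$.
We may assume that $y\in L_0\subset L_1\subset\dots$ and that the $L_j$ are cofinal.
Choose boxes $V_{0j}\supset V_{1j}\supset\dots$ around $L_j$ that tend to $L_j$. Passing to a subsequence
of the $U_{ij}$ for each $j$, we arrange that $F(U_{ij})\subset V_{ij}$. Put
\[P_{ij}=U_{i0}\cup\dots\cup U_{ij},\qquad Q_{ij}=V_{i0}\cup\dots\cup V_{ij}.\]
Each of these sets deformation retracts vertically onto a compact connected polyhedron.

Let $C$ be the mapping cylinder of $F$, with the natural retraction $\kappa\colon C\to Q$, and let $C_{ij}\subset C$
be the mapping cylinder of $F\colon P_{ij}\to Q_{ij}$. These subspaces decrease with $i$ and increase with $j$,
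and $P\cap C_{ij}=P_{ij}$. Each $(C_{ij},P_{ij})$ is homotopy equivalent to a pair of finite connected CW complexes.
In particular, its homotopy groups are countable.

For $W=P$ or $Q$, a family of subsets of $W$ escapes if and only if there is a $j$ such that every $W_{ij}$ contains
almost all of its members. We use the same condition to define escaping families in $W=C$.
Then $\kappa$ and the natural maps $P\x I\to C$ and $Q\to C$ are approaching. A map into $P$ is approaching
if and only if it is approaching as a map into $C$.

Choose a ray $r$ running down $R$ with $r([i,\infty))\subset P_{i0}$. It serves as the base ray for all $j$, and
we form the homotopy limits $P_{\infty j}\subset C_{\infty j}$. Since $\kappa$ deformation retracts each $C_{ij}$ onto
$Q_{ij}$, \S\ref{groups} identifies
\[\colim_j\pi_n(P_{\infty j})\to\colim_j\pi_n(C_{\infty j})\]
with $f_*\colon\pi_n(X,x)\to\pi_n(Y,y)$. By the exact sequences of the pairs,
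\begin{equation}\label{vanish}
\colim_j\pi_n(C_{\infty j},P_{\infty j})\quad\text{is trivial for }1\le n\le d.
\end{equation}

\subsection{Step 2: Compressing discs}

By an \emph{$n$-disc} we mean a map $(D^n,\partial D^n)\to(C,P)$, and by its \emph{compression} a homotopy
rel boundary to a map into $P$. We prove by induction on $n=0,\dots,d$ that

\smallskip
\noindent$(*_n)$ \emph{for each $j$ there is a $k\ge j$ such that for each $i$ there is an $l\ge i$ for which every
$n$-disc in $C_{lj}$ has a compression within $C_{ik}$.}
\smallskip

For $n=0$ this holds because the $C_{ij}$ are path connected. For $n\ge1$, since the $P_{ij}$ are path connected,
the last condition means that $\pi_n(C_{lj},P_{lj})\to\pi_n(C_{ik},P_{ik})$ is trivial. Put
\[G_{ij}=\begin{cases}\pi_1(C_{ij})&\text{if }n=1,\\
\pi_n(C_{ij},P_{ij})\rtimes\pi_1(P_{ij})&\text{if }n\ge2,\end{cases}\]
and let $N_{ij}$ be the image of $\pi_1(P_{ij})$ in $G_{ij}$. In both cases $(*_n)$ is exactly the conclusion of
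Theorem \ref{algebra}. Let us check its hypotheses.

(i) By \eqref{milnor} and the triviality of $\pi_0(X,x)$ and $\pi_0(Y,y)$, the set $\colim_j\lim^1_i$ is trivial for
the groups $\pi_1(P_{ij})$ and $\pi_1(C_{ij})$. This settles the case $n=1$. For $n\ge2$ it is also trivial for
$\pi_n(C_{ij},P_{ij})$, by \eqref{milnor} and by \eqref{vanish} in dimension $n-1$.
Given $a\in\prod_sG_{sj}$, take a solution $\mu$, in a later column, for its projection to $\prod_s\pi_1(P_{sj})$.
The elements $\mu_s^{-1}a_s\mu_{s+1}$ lie in the relative groups, so their sequence has a solution $b$ in a still
later column. Then $(\mu_sb_s)$ is a solution for $a$.

(ii) A thread of the $G_{ij}$ determines a thread of the $\pi_n(C_{ij},P_{ij})$. By \eqref{milnor} and \eqref{vanish}
the latter becomes trivial in some column $k$. Then the former maps into $\lim_iN_{ik}$.

(iii) For $n=1$ the groups $G_{ij}$ are finitely generated. Let $n\ge2$, and let $j$ be given.
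Applying $(*_0),\dots,(*_{n-1})$ in turn, we obtain $j=j_0\le\dots\le j_n=j'$.
Given $i$, we then obtain $i=l_n\le\dots\le l_0=l$ such that for $q<n$ all $q$-discs in $C_{l_qj_q}$ have
compressions within $C_{l_{q+1}j_{q+1}}$.

Let $(A,B)\to(C_{lj},P_{lj})$ be a pointed homotopy equivalence from a pair of finite connected CW complexes, and
let $B'=B\cup A^{(n-1)}$. Compressing the cells of dimensions $0,\dots,n-1$ in turn, we deform this map within
$C_{ij'}$, rel $B$, to one that sends $B'$ into $P_{ij'}$. Hence $G_{lj}\to G_{ij'}$ factors through
$\pi_n(A,B')\rtimes\pi_1(B')$.
When $n$-cells, $n\ge2$, are attached to a connected complex, the relative $\pi_n$ is generated by the translates of
their characteristic maps under $\pi_1$ of that complex \cite[Lemma 4.38]{Ha}. Cells of higher dimension add no
generators. So $\pi_n(A,B')\rtimes\pi_1(B')$ is generated by the $n$-cells of $A$ and the generators of $\pi_1(B')$,
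which are finite in number.

This completes the induction. We will use the result in the following form.

\begin{lemma}\label{discs}
An escaping family of $n$-discs has an escaping family of compressions, provided that $n\le d$ or the family is finite.
\end{lemma}

\begin{proof}
Every disc has a compression, since $C$ and $P$ are contractible. Let $n\le d$, and let $\delta_1,\delta_2,\dots$ be discs
such that for some $j$ every $C_{lj}$ contains almost all of them. Take $k$ as in $(*_n)$.
Compress $\delta_s$ within $C_{ik}$ for the largest $i\le s$ for which this is possible, and arbitrarily if there is no
such $i$. By $(*_n)$, every $C_{ik}$ contains almost all of these compressions.
\end{proof}

\subsection{Step 3: The inverse morphism}

Let $\rho_X\colon P\to Z^X$ and $\rho_Y\colon Q\to Z^Y$ be given by Lemma \ref{model}.
Let $Z$ be either $Z^Y$ or $Z^X\x I$, the latter with the product cells and with $Z_j=Z^X_j\x I$.
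In both cases almost all cells of each $Z_j$ have dimension at most $d$.
By parts (b) and (c) of Lemma \ref{model}, a map from a subcomplex of $Z\x I$ to $C$ is approaching if and only if
for each $j$ the images of its cells that lie in $Z_j\x I$ form an escaping family.

\begin{lemma}\label{lift}
Let $Z'$ be a subcomplex of $Z$. Every approaching map $u\colon Z\x\{0\}\cup Z'\x I\to C$ with $u(Z'\x\{1\})\subset P$
extends to an approaching map $Z\x I\to C$ that sends $Z\x\{1\}$ into $P$.
\end{lemma}

\begin{proof}
Suppose that $u$ has been extended in this way over $Z^{(n-1)}\x I$. For an $n$-cell $\sigma\not\subset Z'$, the
restriction of $u$ to $\sigma\x\{0\}\cup\partial\sigma\x I$ is an $n$-disc. A compression of this disc gives
an extension over $\sigma\x I$ that has the same image and sends $\sigma\x\{1\}$ into $P$.
For each $j$, the discs of those $\sigma$ that lie in $Z_j$ but not in $Z_{j-1}$ form an escaping family, which is
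finite if $n>d$. Compress each of these families by Lemma \ref{discs}. Each $Z_j$ involves only finitely many of
the families, so the extended map is approaching. The induction ends at $n=\dim Z$.
\end{proof}

All homotopies below are approaching. The \emph{strip} is the part $R\x I$ of $C$, which joins $R$ to $R'$ by segments.

First apply Lemma \ref{lift} to $Z=Z^Y$ and $Z'=R'$. Here $u$ is the inclusion $Z^Y\subset Q\subset C$ at time $0$,
and slides $R'$ across the strip to $R$. Let $u_t$ be the resulting homotopy, and put
\[F'=u_1\rho_Y\colon(Q,R')\to(P,R).\]
The linear homotopy from $\id_Q$ to $\rho_Y$, followed by $u_t\rho_Y$, is a homotopy $h_t$ in $C$ from the inclusion
of $Q$ to $F'$. It moves the points of $R'$ along the segments of the strip. So $\kappa h_t$ is a homotopy rel $R'$
from $\id_Q$ to $FF'$.

Next, the natural map $P\x I\to C$, followed by $h_tF$, is a homotopy $v$ in $C$ from the inclusion of $P$ to $F'F$.
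Under $v$ each point of $R$ traces a loop in its segment of the strip. Apply Lemma \ref{lift} to $Z=Z^X\x I$ and
$Z'=Z^X\x\partial I\cup R\x I$. Here $u$ equals $v$ at time $0$, is stationary on $Z^X\x\partial I$, and shrinks these
loops linearly to constant ones. At time $1$ we obtain a homotopy in $P$, rel $R$, from the inclusion of $Z^X$
to $F'F|_{Z^X}$. By Lemma \ref{model}(a),
\[\id_P\simeq\rho_X\simeq F'F\rho_X\simeq F'F\quad\text{rel }R.\]
Thus $F'$ represents an inverse of $f$ in the pointed fine shape category, and Theorem \ref{general} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BLP} J. Bergfalk, M. Lupini and A. Panagiotopoulos, \emph{The definable content of homological
invariants I: $\mathrm{Ext}$ \& $\lim^1$}, arXiv:2008.08782.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy Limits, Completions and Localizations},
Lecture Notes in Math. 304, Springer, 1972.

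\bibitem{Br} E. M. Brown, \emph{Proper homotopy theory in simplicial complexes}, Topology Conference,
Lecture Notes in Math. 375, Springer, 1974, 41--46.

\bibitem{DS} S. Das and R. Santhanam, \emph{Brown's asymptotic limit functor and proper homology},
arXiv:2609.14063.

\bibitem{EG} D. A. Edwards and R. Geoghegan, \emph{The stability problem in shape, and a Whitehead theorem
in pro-homotopy}, Trans. Amer. Math. Soc. 214 (1975), 261--277.

\bibitem{Ge} R. Geoghegan, \emph{A note on the vanishing of $\lim^1$}, J. Pure Appl. Algebra 17 (1980), 113--116.

\bibitem{Gr} B. I. Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology 5 (1966), 241--243.

\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

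\bibitem{Ku} K. Kuratowski, \emph{Topology}, vol. II, Academic Press, 1968.

\bibitem{M0} S. A. Melikhov, \emph{Steenrod homotopy}, Russian Math. Surveys 64 (2009), 469--551; arXiv:0812.1407.

\bibitem{M1} S. A. Melikhov, \emph{Fine shape. I}, arXiv:1808.10228.

\bibitem{M2} S. A. Melikhov, \emph{Fine shape. II: A Whitehead-type theorem}, arXiv:2211.11102.

\bibitem{Pe} B. J. Pettis, \emph{On continuity and openness of homomorphisms in topological groups},
Ann. of Math. 52 (1950), 293--308.

\bibitem{Wa} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\end{thebibliography}

\end{document}
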